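\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\Sy}{\widetilde{\mathcal{S}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{SEPARATION OF VARIABLES FOR STOCHASTIC INTEGRAL EQUATIONS WITH GENERALIZED DRIFT:
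A SHORT PROOF OF A THEOREM OF KARATZAS AND RUF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Karatzas and Ruf showed that a one-dimensional stochastic integral equation with a local time term, a
path-dependent drift and a dispersion function of finite variation is equivalent to an ordinary functional
equation in which the noise is a parameter. We prove their theorem by separation of variables. The
dispersion is a factor of every term that drives the equation, the local time term included, and division
by this factor is reversible. One computation therefore gives both implications, and no local time has to
be carried from one scale to another.

\medskip
\noindent
{\it R\'esum\'e:} Nous d\'emontrons par s\'eparation des variables le th\'eor\`eme de type Lamperti d\^u
\`a Karatzas et Ruf. Un seul calcul fournit les deux implications, sans aucun changement de variable dans
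les temps locaux.
\end{abstract}

\section{Introduction}

The equation $\dx x=\s(x)\,\dx z$ is solved by dividing by $\s(x)$ and integrating. Lamperti \cite{La},
Doss \cite{Do} and Sussmann \cite{Su} brought this idea to stochastic integral equations (SIEs) with a
smooth dispersion function $\s(\cdot)$. A second line of work concerns SIEs that contain the local time of
the unknown process; see Harrison and Shepp \cite{HS}, Stroock and Yor \cite{SY}, Le~Gall \cite{LG},
Engelbert and Schmidt \cite{ES}, Bass and Chen \cite{BC}, and Blei and Engelbert \cite{BE}. Karatzas and
Ruf \cite[Theorem~3.2]{KR} joined the two lines. They allow any continuous semimartingale as noise, a drift
that depends on the past of both noise and solution, and a dispersion with jumps. Their theorem says that a
primitive $H$ of $1/\s$ turns such an SIE into an equivalent ordinary functional equation (OFE).

The proof in \cite{KR}, the only one known to us, consists of two computations. The first expands $H(X)$
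by the It\^o--Tanaka formula and leads from the SIE to the OFE. The second, for the converse, expands
$X=H^{-1}(Y)$. This produces the local time of $Y$, whereas the SIE asks for that of $X$. Three further
tools close the gap: the transformation rule for local times under a monotone difference of convex
functions, quoted from \cite[Exercise~VI.1.23]{RY}; a substitution in a Stieltjes integral; and a product
rule for discontinuous functions, which removes the right limits $\s(\xi+)$ that the transformation rule
brings in. The converse is also obtained by expanding the inverse map in treatments of the smooth case such
as Klebaner and Azmy \cite{KA} and {\L}ochowski, Perkowski and Pr\"omel \cite{LPP}.

In this note we dispense with the second computation and with all three tools. For {\it every} continuous
semimartingale $X$ in the state space, whether or not it solves the SIE, the local time term has the form
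$\int\s(X)\,\dx A$, where $A$ is the correction term in the It\^o--Tanaka formula for $H(X)$. With $Z$ the
sum of noise and drift, the argument is then
\[
\dx X=\s(X)\,(\dx Z-\dx A)
\quad\Longleftrightarrow\quad
\frac{\dx X}{\s(X)}+\dx A=\dx Z
\quad\Longleftrightarrow\quad
\dx H(X)=\dx Z .
\]
About $H^{-1}(Y)$ we need to know only that it is a semimartingale.

The theorem belongs to Karatzas and Ruf. Our two ingredients, the It\^o--Tanaka formula and the support
property of local time, are those of the first half of their proof; the same pair underlies the removal of
drift in \cite{SY,LG,ES,BE}. What we add is the reversible arrangement displayed above, which makes the
second half unnecessary.

\medskip
\noindent
{\bf Overview:} Section~\ref{S:setup} describes the equation and states the It\^o--Tanaka formula.
Section~\ref{S:main} contains the proof of the theorem, and obtains its Doss--Sussmann form from the same
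computation. Section~\ref{S:ex} follows the argument through a single jump of the dispersion.
Appendix~\ref{S:app} derives the It\^o--Tanaka formula from It\^o's formula, so that no fact about local
time is left to a citation; a reader who accepts the textbook formula, as \cite{KR} does, can skip it.

\section{Setup and notation}
\label{S:setup}

\subsection{Path space and local time}

Let $(\Omega,\mathcal F,\Prob)$ carry a right-continuous filtration $\F$ and a continuous
$\F$--semimartingale $W(\cdot)$ with $W(0)=0$, and let $\F^W$ be the filtration generated by $W(\cdot)$. In
\cite{KR}, $W(\cdot)$ is the coordinate process on $C([0,\infty);\R)$, the measure $\Prob$ is any
semimartingale measure, and $\F$ is the right-continuous version of $\F^W$; this special structure will play
no role. The filtration need not be complete (see \cite[Section~I.4]{JS}). Identities between processes are
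meant up to indistinguishability.

The state space is an open interval $\I=(\ell,r)$, with one-point compactification
$\overline\I=\I\cup\{\Delta\}$. Choose $x_0\in\I$ and strictly monotone sequences $\ell_n\downarrow\ell$,
$r_n\uparrow r$ with $\ell_1<x_0<r_1$. Let $C_a(\overline\I)$ be the set of continuous paths
$\mathrm x:[0,\infty)\to\overline\I$ that start in $\I$ and stay at $\Delta$ once they reach it, and put
\[
\Sx_n(\mathrm x):=\inf\{t\ge0:\mathrm x(t)\notin(\ell_n,r_n)\},\qquad
\Sx(\mathrm x):=\lim_{n\uparrow\infty}\Sx_n(\mathrm x).
\]
The {\it explosion time} $\Sx(\mathrm x)$ is the time at which $\mathrm x$ reaches $\Delta$. When finite,
it is strictly larger than every $\Sx_n(\mathrm x)$.

As in \cite{KR}, the right local time of a continuous semimartingale $U(\cdot)$ is
\begin{equation}
\label{eq:L}
L^U(T,\xi):=\limsup_{\eps\downarrow0}L^U_\eps(T,\xi),\qquad
L^U_\eps(T,\xi):=\frac1{2\eps}\int_0^T\1_{[\xi,\xi+\eps)}(U(t))\,\dx\langle U\rangle(t).
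\end{equation}
It is nondecreasing in $T$ and commutes with stopping. If $U(\cdot)$ avoids $\xi$ during a compact time
interval, then it also avoids $[\xi,\xi+\eps)$ for small $\eps$, so $L^U(\cdot,\xi)$ is constant on that
interval. Hence $L^U(\cdot,\xi)\equiv0$ for $\xi$ outside the range of $U(\cdot)$; and whenever
$L^U(\cdot,\xi)$ is finite and continuous,
\begin{equation}
\label{eq:supp}
\text{the measure } L^U(\dx t,\xi)\text{ is carried by }\{t:U(t)=\xi\}.
\end{equation}

\subsection{Ingredients of the equation}

For an open interval $\mathcal O$, let $\mathcal V(\mathcal O)$ be the class of left-continuous functions
$f:\mathcal O\to\R$ with finite variation on compact subintervals. Such a function defines a signed measure
$\dx f$ on each compact subinterval, giving mass $f(y)-f(x)$ to $[x,y)$.

The {\it dispersion} is a function $\s:\I\to(0,\infty)$ with $\log\s\in\mathcal V(\I)$. Since the
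exponential is locally Lipschitz, $\s$ and $1/\s$ belong to $\mathcal V(\I)$; in particular, both are
bounded on compact sets. The {\it drift} is a mapping
$\B:[0,\infty)\times C([0,\infty);\R)\times C_a(\overline\I)\to\R$ with $\B(0,\cdot,\cdot)=0$, progressively
measurable for the filtration generated by the two path arguments. The SIE is
\begin{equation}
\label{eq:SIE}
X(\cdot)=x_0+\int_0^{\,\cdot}\s(X(t))\,\big[\dx W(t)+\dx\B(t,W,X)\big]
-\int_\I L^X(\cdot,\xi)\,\s(\xi)\,\dx\frac1{\s(\xi)}\,.
\end{equation}

\begin{defn}
\label{D:sol}
An $\F$--adapted process $X(\cdot)$ with paths in $C_a(\overline\I)$ {\it solves} \eqref{eq:SIE} {\it up to
its explosion time} if
\begin{enumerate}[(a)]
\item $X(\cdot\wedge\Sx_n(X))$ is an $\F$--semimartingale for every $n\in\N$;
\item $\B(\cdot,W,X)$ is continuous and has finite variation on compact subintervals of $[0,\Sx(X))$;
\item the two sides of \eqref{eq:SIE} agree on $[0,\Sx(X))$.\qed
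\end{enumerate}
\end{defn}

\subsection{The It\^o--Tanaka formula}

The following is classical; see Theorems VI.1.5 and VI.1.7 and Corollary VI.1.9 in Revuz and Yor \cite{RY},
whose local time is twice that of \eqref{eq:L}. It is proved in Appendix~\ref{S:app}.

\begin{prop}[{\bf It\^o--Tanaka}]
\label{P:IT}
Let $U(\cdot)$ be a continuous semimartingale with values in a compact subset of an open interval
$\mathcal O$, and let $F$ be a primitive of $f\in\mathcal V(\mathcal O)$. Almost surely,
$L^U(\cdot,\xi)$ is finite and continuous for $|\dx f|$--almost every $\xi$, the function $L^U(T,\cdot)$ is
$|\dx f|$--integrable for every $T$, and
\begin{equation}
\label{eq:IT}
F(U(\cdot))=F(U(0))+\int_0^{\,\cdot}f(U(t))\,\dx U(t)+\int_{\mathcal O}L^U(\cdot,\xi)\,\dx f(\xi).
\end{equation}
In particular, the last term is continuous and of finite variation on compact intervals, and $F(U(\cdot))$
is a semimartingale.
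\end{prop}

\section{Pathwise solvability}
\label{S:main}

\subsection{The space transformation}

The function
\[
H(x):=\int_{x_0}^x\frac{\dx z}{\s(z)}\,,\qquad x\in\I,
\]
is an increasing homeomorphism of $\I$ onto an open interval $\J$. Let $\Theta$ be its inverse. The
substitution $u=H(z)$ gives $\int_0^y\s(\Theta(u))\,\dx u=\Theta(y)-x_0$. Composition with an increasing
homeomorphism preserves left-continuity and variation, so
\begin{equation}
\label{eq:Theta}
\Theta\ \text{ is a primitive of }\ \s\circ\Theta\in\mathcal V(\J).
\end{equation}
We set $H(\Delta)=\Theta(\Delta)=\Delta$, and $\Delta\pm w=\Delta$ for real $w$. For
$\mathrm y\in C_a(\overline\J)$, let $\Sy_n(\mathrm y)$ be the exit time from $(H(\ell_n),H(r_n))$, and let
$\Sy(\mathrm y)$ be the limit of these times. Then $\mathrm x\mapsto H(\mathrm x)$ is a bijection from
$C_a(\overline\I)$ to $C_a(\overline\J)$, and
\begin{equation}
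\label{eq:times}
\Sy_n(H(\mathrm x))=\Sx_n(\mathrm x),\qquad \Sy(H(\mathrm x))=\Sx(\mathrm x).
\end{equation}

\subsection{Separating the variables}

\begin{prop}
\label{P:sep}
Let $U(\cdot)$ and $Z(\cdot)$ be continuous semimartingales, where $U(\cdot)$ takes values in a compact
subset of $\,\I$ and $Z(0)=0$. Then $H(U(\cdot))=Z(\cdot)$ if and only if
\begin{equation}
\label{eq:UZ}
U(\cdot)=x_0+\int_0^{\,\cdot}\s(U(t))\,\dx Z(t)-\int_\I L^U(\cdot,\xi)\,\s(\xi)\,\dx\frac1{\s(\xi)}\,.
\end{equation}
\end{prop}

\begin{proof}
Either relation forces $U(0)=x_0$, so we assume this. Put
$A(\cdot):=\int_\I L^U(\cdot,\xi)\,\dx(1/\s(\xi))$. By Fubini's theorem and \eqref{eq:supp},
\[
\int_0^{\,\cdot}\s(U(t))\,\dx A(t)
=\int_\I\left(\int_0^{\,\cdot}\s(U(t))\,L^U(\dx t,\xi)\right)\dx\frac1{\s(\xi)}
=\int_\I L^U(\cdot,\xi)\,\s(\xi)\,\dx\frac1{\s(\xi)}\,.
\]
Thus \eqref{eq:UZ} is the first relation in the chain
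\[
U=x_0+\int_0^{\,\cdot}\s(U)\,\dx(Z-A)
\quad\Longleftrightarrow\quad
\int_0^{\,\cdot}\frac{\dx U}{\s(U)}=Z-A
\quad\Longleftrightarrow\quad
H(U)=Z .
\]
The first equivalence is the associativity of stochastic integration: the processes $\s(U)$ and $1/\s(U)$
are bounded and predictable, and integrating one undoes integrating the other. The second is \eqref{eq:IT}
for $f=1/\s$, which reads $H(U)=\int_0^{\,\cdot}\dx U/\s(U)+A$.
\end{proof}

\subsection{Relating the SIE to the OFE}

We can now prove Theorem~3.2 of \cite{KR}. The OFE in question is
\begin{equation}
\label{eq:OFE}
\Gamma(t)=\B\big(t,W,\Theta(\Gamma+W)\big),\qquad 0\le t<\Sy(\Gamma+W).
\end{equation}
Its unknown is a process $\Gamma(\cdot)$ for which $\Gamma+W$ has paths in $C_a(\overline\J)$, as is needed
for the right-hand side to be defined.

\begin{thm}[{\bf The Lamperti-type theorem of Karatzas and Ruf}]
\label{T:main}
\leavevmode
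\begin{enumerate}[(i)]
\item Let $X(\cdot)$ solve the SIE \eqref{eq:SIE} up to its explosion time. Then $Y:=H(X)$ satisfies
$\Sy(Y)=\Sx(X)$, and $\Gamma:=Y-W$ has finite variation on compact subintervals of $[0,\Sx(X))$ and solves
the OFE \eqref{eq:OFE}.
\item Let $\Gamma(\cdot)$ be $\F$--adapted, have finite variation on compact subintervals of
$[0,\Sy(\Gamma+W))$, and solve the OFE \eqref{eq:OFE} almost surely. Then $X:=\Theta(\Gamma+W)$ is
$\F$--adapted and solves the SIE \eqref{eq:SIE} up to its explosion time $\Sx(X)=\Sy(\Gamma+W)$. It is
$\F^W$--adapted whenever $\Gamma(\cdot)$ is.
\end{enumerate}
\end{thm}

\begin{proof}
In both parts $X(t)=\Theta(\Gamma(t)+W(t))$ for all $t$. This gives the claims about adaptedness and, by
\eqref{eq:times}, those about explosion times. It also shows that \eqref{eq:OFE} says
\[
H(X)=Z\quad\text{on }[0,\Sx(X)),\qquad\text{where } Z:=W+\B(\cdot,W,X).
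\]
Whenever conditions (a) and (b) of Definition~\ref{D:sol} hold, Proposition~\ref{P:sep} applies to $X$ and
$Z$ stopped at $\Sx_n(X)$, for every $n$. So under (a) and (b) the SIE and the OFE are equivalent.

\smallskip\noindent
{\sl Analysis:} In part (i), conditions (a) and (b) are assumed. Hence the OFE holds, and
$\Gamma=\B(\cdot,W,X)$ has finite variation by (b).

\smallskip\noindent
{\sl Synthesis:} In part (ii), condition (b) holds because $\B(\cdot,W,X)=\Gamma$. The process $\Gamma+W$
stopped at $\Sy_n(\Gamma+W)=\Sx_n(X)$ is a continuous semimartingale in a compact subset of $\J$. By
\eqref{eq:Theta} and the last assertion of Proposition~\ref{P:IT}, its image under $\Theta$ is a
semimartingale, which is (a). Hence the SIE holds.
\end{proof}

\begin{rem}[{\it The initial value of the noise}]
The normalization $W(0)=0$ is not listed among the hypotheses in \cite{KR}, but the statement presupposes
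it: \eqref{eq:OFE} gives $\Gamma(0)=0$, while $X(0)=x_0$ gives $\Gamma(0)=-W(0)$. For arbitrary $W(0)$, the
theorem and its proof remain valid with $W-W(0)$ in place of $W$ everywhere except in the second argument
of $\B$.\qed
\end{rem}

The Doss--Sussmann form of the result \cite[Corollary~3.7]{KR} comes from the same proposition. Write
$\Theta_c(w):=\Theta(H(c)+w)$ whenever $H(c)+w\in\J$. For a pair of processes $X(\cdot)$, $C(\cdot)$, put
$\mathcal R_n:=\Sx_n(X)\wedge\Sx_n(C)$ and $\mathcal R:=\lim_n\mathcal R_n$. Solutions of \eqref{eq:SIE} on
$[0,\mathcal R)$ are defined as in Definition~\ref{D:sol}, with $\mathcal R_n$ and $\mathcal R$ in place of
$\Sx_n(X)$ and $\Sx(X)$. As $\B$ is non-anticipative, values from time $\mathcal R$ on are irrelevant.

\begin{cor}[{\bf The Doss--Sussmann form}]
Consider the ordinary integral equation
\begin{equation}
\label{eq:DS}
C(t)=x_0+\int_0^t\s(C(u))\,\dx\B(u,W,X),\qquad 0\le t<\mathcal R.
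\end{equation}
\begin{enumerate}[(i)]
\item If $X(\cdot)$ solves \eqref{eq:SIE} up to its explosion time, then $C:=\Theta(\B(\cdot,W,X))$ is the
only $\F$--adapted solution of \eqref{eq:DS}, and $X=\Theta_C(W)$ on $[0,\mathcal R)$.
\item Let $C(\cdot)$ be $\F$--adapted, put $X:=\Theta_C(W)$, and suppose that \eqref{eq:DS} holds with a
continuous integrator of locally finite variation. Then $X(\cdot)$ solves \eqref{eq:SIE} on
$[0,\mathcal R)$. It is $\F^W$--adapted whenever $C(\cdot)$ is.
\end{enumerate}
\end{cor}

\begin{proof}
Stop at $\mathcal R_n$ and write $B:=\B(\cdot,W,X)$. Each of the relations \eqref{eq:DS} and $C=\Theta(B)$
makes $C(\cdot)$ a continuous process of finite variation, since $\Theta$ is locally Lipschitz. Then
$L^C\equiv0$, so the two relations are equivalent by Proposition~\ref{P:sep}. In part (i),
Theorem~\ref{T:main} adds $X=\Theta(B+W)=\Theta_C(W)$. In part (ii) we obtain $X=\Theta(B+W)$. This is a
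semimartingale by \eqref{eq:Theta} and Proposition~\ref{P:IT}, and it satisfies \eqref{eq:SIE} by
Proposition~\ref{P:sep}. Adaptedness is clear from the definition of $X(\cdot)$.
\end{proof}

\section{An example: a dispersion with one jump}
\label{S:ex}

The example in Subsection~4.4 of \cite{KR} shows where the two proofs part. Take $\I=\R$, $x_0=0$,
$\B\equiv0$ and $\s=\rho\,\1_{(-\infty,0]}+\sigma\,\1_{(0,\infty)}$ with $\rho,\sigma>0$. The SIE is
\[
X(\cdot)=\int_0^{\,\cdot}\s(X(t))\,\dx W(t)+\Big(1-\frac\rho\sigma\Big)L^X(\cdot,0),
\]
and its solution is $X=\Theta(W)=\sigma W^+-\rho W^-$. Expanding this process yields the term
$(\sigma-\rho)L^W(\cdot,0)$, and one must then establish $L^X(\cdot,0)=\s(0+)\,L^W(\cdot,0)$. If instead we
divide the equation by $\s(X)$, which equals $\rho$ wherever $L^X(\cdot,0)$ grows, we get the equivalent
equation
\[
\int_0^{\,\cdot}\frac{\dx X(t)}{\s(X(t))}+\Big(\frac1\sigma-\frac1\rho\Big)L^X(\cdot,0)=W(\cdot).
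\]
For any continuous semimartingale $X(\cdot)$ started at zero, the left-hand side is $X^+/\sigma-X^-/\rho$ by
Tanaka's formula. Existence and uniqueness follow together, and the local time of $W(\cdot)$ never appears.

\appendix
\section{Appendix: The It\^o--Tanaka formula from It\^o's formula}
\label{S:app}

We prove Proposition~\ref{P:IT} directly from the definition \eqref{eq:L}. The devices are known ones. The
smoothing in Step~1 is the classical route to Tanaka's formula (see Chung and Williams
\cite[Chapter~7]{CW}); a stronger form of the extension of It\^o's formula used there is discussed by
Ondrej\'at and Seidler \cite{OS}; and the interpolation in Step~2 is familiar from proofs of the strong law
of large numbers.

\begin{proof}[Proof of Proposition~\ref{P:IT}]
Let $U(\cdot)$ take values in $K=[a,b]\subset\mathcal O$, and let $\nu$ be the restriction of $\dx f$ to
$K$. On $K$, the function $F$ differs from $x\mapsto\int(x-\xi)^+\,\nu(\dx\xi)$ by an affine function, for
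which \eqref{eq:IT} is trivial; off $K$, the local time vanishes. By linearity we may therefore assume that
$\nu$ is a probability measure on $K$ and that
\[
f(x)=\nu\big((-\infty,x)\big),\qquad F(x)=\int(x-\xi)^+\,\nu(\dx\xi).
\]
Write $U=U(0)+M+V$, with $M$ a continuous local martingale and $V$ continuous with total variation process
$|V|$. By stopping, we may assume that $\langle M\rangle+|V|$ is bounded by a constant $c$. Fix $T<\infty$,
write $\|\cdot\|$ for the supremum norm on $[0,T]$, and drop the superscript in \eqref{eq:L}.

\smallskip\noindent
{\sl Step 1: Smoothing.} For a bounded Borel function $g$ on $K$, put
$G(x)=\int_a^x\int_a^y g(z)\,\dx z\,\dx y$. It\^o's formula holds for $G(U)$, with $g$ in the role of $G''$.
Indeed, the class of $g$ for which it holds contains the continuous functions, and is closed under bounded
pointwise limits by the ordinary and stochastic dominated convergence theorems. We take
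$g(x)=\eps^{-1}\int\1_{[\xi,\xi+\eps)}(x)\,\nu(\dx\xi)$, for which $G'$ and $G$ are
\[
f_\eps(x):=\int\Big(\frac{(x-\xi)^+}{\eps}\wedge1\Big)\,\nu(\dx\xi),\qquad
F_\eps(x):=\int_a^x f_\eps(y)\,\dx y .
\]
With Tonelli's theorem, It\^o's formula becomes
\begin{equation}
\label{eq:A1}
\int L_\eps(\cdot,\xi)\,\nu(\dx\xi)=F_\eps(U(\cdot))-F_\eps(U(0))-\int_0^{\,\cdot}f_\eps(U(t))\,\dx U(t).
\end{equation}
We have $0\le f_\eps\le f\le1$, $\,f_\eps\to f$ pointwise, and $0\le F-F_\eps\le\eps$. Hence, as
$\eps\downarrow0$, the right-hand side of \eqref{eq:A1} converges in probability, in the norm $\|\cdot\|$,
to the continuous process
\[
A_\nu(\cdot):=F(U(\cdot))-F(U(0))-\int_0^{\,\cdot}f(U(t))\,\dx U(t).
\]

\smallskip\noindent
{\sl Step 2: One level.} Apply Step 1 to $\nu=\delta_\xi$, with $\xi\in K$. Taking expectations in
\eqref{eq:A1} gives $\E[L_\eps(T,\xi)]\le\kappa:=b-a+c$. Put $N_\eps:=\int_0^{\,\cdot}(f-f_\eps)(U)\,\dx M$.
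Since $0\le f-f_\eps\le\1_{(\xi,\xi+\eps)}$, we obtain from \eqref{eq:A1} and from Doob's inequality
\begin{gather}
\label{eq:A2}
\big\|L_\eps(\cdot,\xi)-A_{\delta_\xi}\big\|\le
\eps+\int_0^T\1_{(\xi,\xi+\eps)}(U(t))\,\dx|V|(t)+\|N_\eps\|,\\
\label{eq:A3}
\E\big[\|N_\eps\|^2\big]\le 8\eps\,\E\big[L_\eps(T,\xi)\big]\le8\kappa\eps .
\end{gather}
The integral in \eqref{eq:A2} is at most $c$, and tends to zero with $\eps$. For $\eps_k:=k^{-2}$, the
series $\sum_k\|N_{\eps_k}\|^2$ has finite mean by \eqref{eq:A3}. So $L_{\eps_k}(\cdot,\xi)\to A_{\delta_\xi}$
uniformly on $[0,T]$, almost surely. Because $\eps L_\eps$ is nondecreasing in $\eps$,
\[
\frac{\eps_{k+1}}{\eps_k}\,L_{\eps_{k+1}}\le L_\eps\le\frac{\eps_k}{\eps_{k+1}}\,L_{\eps_k}
\qquad\text{for }\ \eps_{k+1}\le\eps\le\eps_k ,
\]
and the same convergence holds as $\eps\downarrow0$. Thus $L(\cdot,\xi)=A_{\delta_\xi}$ on $[0,T]$, almost
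surely. By \eqref{eq:A2} and \eqref{eq:A3} again, $\E\|L_\eps(\cdot,\xi)-L(\cdot,\xi)\|$ tends to zero, and
is at most $1+c+\sqrt{8\kappa}$ for all $\xi\in K$ and $\eps\le1$.

\smallskip\noindent
{\sl Step 3: Integration over the levels.} Return to a general $\nu$. Since $L_\eps$ is left-continuous in
$\eps$ and continuous in time, and $L$ is monotone in time, the upper limit in \eqref{eq:L} and the norms
above can be computed along countable sets. They are therefore jointly measurable in $(\omega,\xi)$. By
Step~2 and Fubini's theorem, almost surely $\|L_\eps(\cdot,\xi)-L(\cdot,\xi)\|\to0$ for $\nu$--almost every
$\xi$, and for such $\xi$ the function $L(\cdot,\xi)$ is finite and continuous on $[0,T]$. By dominated
convergence,
\[
\E\int\big\|L_\eps(\cdot,\xi)-L(\cdot,\xi)\big\|\,\nu(\dx\xi)\longrightarrow0 .
\]
So $L(T,\cdot)$ is almost surely $\nu$--integrable, and the left-hand side of \eqref{eq:A1} converges to
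$\int L(\cdot,\xi)\,\nu(\dx\xi)$. By Step~1 this limit equals $A_\nu$ on $[0,T]$. As $T$ was arbitrary,
\eqref{eq:IT} follows.
\end{proof}

\end{document}
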